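# Resistance forms on stretched Sierpiński gaskets: a classification without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Ruiz, Freiberg and Kigami classified the completely symmetric resistance forms on the planar stretched Sierpiński gasket. We delete their symmetry axiom and classify the resulting forms in every dimension. The forms are indexed by flags of subsets of the boundary, with one coefficient for each member of the flag. Their energies and domains are explicit. If the cables of level $n$ have resistance of order $\eta_n$, a flag ending in a set of size $k$ occurs exactly when $\sum_n(1+2/k)^n\eta_n<\infty$. In the plane, with equal cables at each level, complete symmetry is therefore automatic if and only if $\sum_n2^n\eta_n=\infty$.

## 1. Introduction

### Setting

Let $N\ge3$, let $S=\{1,\dots,N\}$, and let $p_1,\dots,p_N$ be the vertices of a regular simplex. Fix $0<\beta\le1/2$ and put $G_i(x)=\beta(x-p_i)+p_i$. Let $e_{ij}$ be the segment from $G_i(p_j)$ to $G_j(p_i)$, and let $K$ be the compact set with
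$$K=\bigcup_iG_i(K)\cup\bigcup_{i<j}e_{ij}.$$
For $\beta<1/2$ this is the *stretched* gasket. For $\beta=1/2$ it is the ordinary gasket.

For $w\in S^n$ put $G_w=G_{w_1}\circ\dots\circ G_{w_n}$, and call $K_w=G_w(K)$ an $n$-cell. Let $V_n$ be the set of corners of $n$-cells, and write $u_w=(u(G_wp_i))_{i\in S}$. The segments $G_w(e_{ij})$ with $|w|=n-1$ are the *cables of level $n$*. For a cable $e$, let $D_e(u)\in[0,\infty]$ be the Dirichlet integral of $u|_e$, with $e$ parametrized affinely by $[0,1]$.

In the stretched case we fix cable resistances $\rho_n^{ij}=\rho_n^{ji}>0$ such that, for some constant $H\geq 1$ and some sequence $(\eta_n)$,
$$\eta_n/H\le\rho_n^{ij}\le\eta_n .\tag{1}$$
Put
$$\mathcal D_n(u)=\sum_{|w|=n-1}\sum_{i<j}\frac{D_{G_w(e_{ij})}(u)}{\rho^{ij}_n},\qquad \mathcal D=\sum_{n\ge1}\mathcal D_n .$$
In the unstretched case we set $\rho_n^{ij}=\eta_n=0$ and omit all cable integrals.

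A *resistance form* [K] is a nonnegative Markovian quadratic form that vanishes exactly on constants, is complete modulo constants, separates points, and has finite resistance metric $R(x,y)=\sup|u(x)-u(y)|^2/\mathcal E(u)$. We set $\mathcal E=\infty$ off its domain.

**Definition.** A resistance form $\mathcal E$ on $K$ is *homogeneous* if there are resistance forms $\mathcal E=\mathcal E^{(0)},\mathcal E^{(1)},\dots$ on $K$, whose resistance metrics induce the Euclidean topology, such that
$$\mathcal E^{(n-1)}(u)=\sum_i\mathcal E^{(n)}(u\circ G_i)+\sum_{i<j}\frac{D_{e_{ij}}(u)}{\rho_n^{ij}}\qquad(u\in C(K),\ n\ge1).\tag{2}$$

For $N=3$ and $\rho^{ij}_n=\eta_n$, this is the definition of a completely symmetric form in [AFK] with its axiom (c) deleted. That axiom requires every $\mathcal E^{(n)}$ to be invariant under all symmetries of the triangle.

### Previous results

The main theorem of Alonso Ruiz, Freiberg and Kigami [AFK] says that completely symmetric forms on the planar stretched gasket exist exactly when $\sum(5/3)^n\eta_n<\infty$. They are then the forms $\mathcal D+a\mathcal E^*$ with $a\ge0$, where $\mathcal E^*$ is the standard gasket energy. Some forms with $a=0$ had been constructed in [AKT].

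Hauser [H] constructed forms on other stretched fractals, including the symmetric ones on higher-dimensional gaskets. The paper [ACGSZ] gives criteria for a form on a hybrid fractal to carry no energy on the underlying Cantor set.

On the ordinary planar gasket, Hattori, Hattori and Watanabe [HHW] found non-symmetric, "asymptotically one-dimensional" diffusions. Gu, Lau and Qiu [GLQ] proved that these and the standard form exhaust the homogeneous compatible sequences there. One-parameter families on other fractals were constructed in [HK, HY].

To my knowledge, there is no earlier classification without symmetry on any stretched gasket, or on the ordinary gaskets with $N\ge4$.

### The new result

A *flag* $\mathbf A$ is a chain
$$S=A_0\supsetneq A_1\supsetneq\dots\supsetneq A_\ell,\qquad \ell\ge0,\quad |A_\ell|\ge2.$$
It is *admissible* if $\sum_n(1+2/|A_\ell|)^n\eta_n<\infty$. We attach to it numbers $\lambda_s$ and quadratic forms $Q_s$ on $\mathbb R^S$. For $s=\ell$, let
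$$\lambda_\ell=1+\frac2{|A_\ell|},\qquad Q_\ell(f)=\sum_{\{i,j\}\subset A_\ell}(f_i-f_j)^2 .$$
For $s<\ell$, put $B=A_s\setminus A_{s+1}$, $k=|B|$, $m=|A_{s+1}|$ and $*=\min A_{s+1}$. Define $\tau>0$ and $\lambda_s$ by
$$\lambda_s=\frac1m+\frac{1+\tau}{1+k\tau}=1+\frac{2(1+m\tau)}{2m+k(1+m\tau)},\tag{3}$$
and let
$$Q_s(f)=\sum_{i\in B}(f_i-f_*)^2+\tau\sum_{\{i,j\}\subset B}(f_i-f_j)^2 .$$

As $\tau$ runs from $0$ to $\infty$, the middle expression in (3) is nonincreasing from $1+1/m$ to $1/m+1/k$. The last expression increases strictly from $1+2/(2m+k)$ to $1+2/k$. So $\tau$ exists and is unique. Moreover $1+1/|A_s|<\lambda_s\le1+1/|A_{s+1}|$ for $s<\ell$, and hence
$$1<\lambda_0<\lambda_1<\dots<\lambda_\ell.\tag{4}$$
Finally, put
$$q_{s,n}(u)=\lambda_s^n\sum_{|w|=n}Q_s(u_w),\qquad
\mathcal F_{\mathbf A}=\Big\{u\in C(K):\mathcal D(u)<\infty,\ \sup_{s,n}q_{s,n}(u)<\infty\Big\}.$$

**Theorem 1.** *Let $K$ be stretched and assume (1).*

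*(a) If $\mathbf A$ is admissible, the limits $\mathcal E_s(u)=\lim_nq_{s,n}(u)$ exist for all $u\in\mathcal F_{\mathbf A}$.*

*(b) The homogeneous resistance forms on $K$ are exactly the forms*
$$\mathcal E=\mathcal D+\sum_{s=0}^{\ell}a_s\mathcal E_s,$$
*where $\mathbf A$ is admissible, $a_0,\dots,a_{\ell-1}>0$ and $a_\ell\ge0$. The domain is $\mathcal F_{\mathbf A}$ if $a_\ell>0$, and $\{u\in\mathcal F_{\mathbf A}:\mathcal E_\ell(u)=0\}$ if $a_\ell=0$.*

*(c) Different data $(\mathbf A,a)$ give different forms.*

*The same holds on the ordinary gasket, with $\mathcal D=0$, all flags admissible, and $a_\ell>0$.*

**Corollary 2.** *Suppose $\rho_n^{ij}=\eta_n$. A permutation of the vertices preserves the form with data $(\mathbf A,a)$ if and only if it preserves every $A_s$. Consequently:*

1. *Homogeneous forms exist if and only if $\sum(1+\frac2N)^n\eta_n<\infty$.*
2. *Homogeneous forms that are not completely symmetric exist if and only if $\sum(1+\frac2{N-1})^n\eta_n<\infty$.*

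For $N=3$ and equal cables, the trivial flag gives the forms of [AFK]. Each of the three flags $S\supset\{j,k\}$ gives a further two-parameter family
$$\mathcal D(u)+a_0\lim_n\big(\tfrac32\big)^n\sum_{|w|=n}\big(u_w(i)-u_w(j)\big)^2+a_1\lim_n2^n\sum_{|w|=n}\big(u_w(j)-u_w(k)\big)^2,$$
where $j<k$ and $i$ is the third index. These families occur exactly when $\sum2^n\eta_n<\infty$.

For $N=4$ the possibilities are as follows.

| Sizes in the flag | Rates $\lambda_s$ |
|---|---|
| $4$ | $3/2$ |
| $4,3$ | $4/3,\ 5/3$ |
| $4,2$ | $(7+\sqrt{17})/8,\ 2$ |
| $4,3,2$ | $4/3,\ 3/2,\ 2$ |

We retain the homogeneity assumption of [AFK]. Without it there are infinitely many parameters already on the ordinary gasket [MST]. We do not treat cables violating (1).

**Method.** A homogeneous form corresponds to a backward orbit of a sequence of renormalization maps on finite networks. Suppose a set of $b$ vertices is joined much more strongly internally than to its complement. Up to small errors, the conductance at each of its vertices then grows by a factor of at least $b/(b-1)$ per level. The conductance leaving the set grows by at most $(b+1)/b$. So the separation persists, and this produces the flag.

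Nonexpansiveness of renormalization goes back to Metz [M]. The comparison of a nearly degenerate network with its restriction and its quotient is due to Sabot [S]. Strict monotonicity arguments for eigenforms appear in [S, P]. We prove the versions we need.

## 2. Networks and renormalization

A *network* on $X\subset S$, $|X|\geq2$, is a form $E(f)=\sum_{i<j}c_{ij}(f_i-f_j)^2$ with $c_{ij}\ge0$. Let $\Delta_E$ be its symmetric matrix, and put $\|E\|=\sum_{i<j} c_{ij}$. For $A\subset X$ with $|A|\ge2$, put
$$\kappa_A(E)=\min_{\emptyset\ne B\subsetneq A}E(1_B),\qquad\kappa(E)=\kappa_X(E).$$
The network is connected if and only if $\kappa(E)>0$. Cutting at the largest gap between consecutive values of $f$ gives
$$N^{-2}\kappa(E)(\operatorname{osc}f)^2\le E(f)\le\|E\|(\operatorname{osc}f)^2.\tag{5}$$

Let $d(E,F)$ be the least $t\geq0$ with $e^{-t}F\le E\le e^tF$. This is Thompson's metric. Closed bounded sets of connected networks are compact for it. We write $E_n\sim F_n$ if $d(E_n,F_n)\to0$. A sequence is *balanced* if $\|E_n\|=O(\kappa(E_n))$.

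Give $X$ positive integer masses $m_i$ with sum at most $N$, and cable resistances $0\le\rho^{ij}\le\eta$. For a matrix $U\in\mathbb R^{X\times X}$ with rows $U_i$, put
$$W_E(U)=\sum_im_iE(U_i)+\sum_{i<j}\frac{(U_{ij}-U_{ji})^2}{\rho^{ij}},\qquad
TE(f)=\min\{W_E(U):U_{ii}=f_i\}.$$
A zero resistance imposes the constraint $U_{ij}=U_{ji}$. We write $T^\circ$ for the map with all cable resistances zero.

If $E$ is connected, so is $TE$, since it is the trace of a connected network. The map $T$ is monotone and satisfies $T(tE)\le tTE$ for $t\ge1$. Hence it does not increase $d$. In this section, $C$ denotes constants depending only on $N$. We have
$$\sum_{i<j}\frac{(f_i-f_j)^2}{(m_i^{-1}+m_j^{-1})/c_{ij}+\rho^{ij}}\le TE(f)\le\frac N4E(f),\tag{6}$$
$$TE\le T^\circ E\le(1+C\eta\|E\|)\,TE.\tag{7}$$

For the lower bound in (6), keep only the edge-disjoint paths $(i,i),(i,j),(j,i),(j,j)$. For the upper bound, take $U_{ij}=(f_i+f_j)/2$. For (7), suppose the minimizer $U$ has row energy $a$ and cable energy $b$. Then $(U+U^{\mathsf T})/2$ has energy at most
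$$\big(\sqrt a+\sqrt{C\eta\|E\|b}\big)^2\le(1+C\eta\|E\|)(a+b).$$

Given such maps $T_1,T_2,\dots$, an *orbit* is a sequence $(E_n)_{n\ge0}$ of connected networks with $E_{n-1}=T_nE_n$. Orbits obey a **comparison principle**: if $E_n\le(1+o(1))E'_n$, then $E_n\le E'_n$ for every $n$. This follows by applying the maps to the inequality at a far level. In particular, orbits with $E_n\sim E'_n$ coincide.

**Lemma 3 (shadowing).** *Let $F_n$ be connected networks, defined for large $n$, and suppose $\varepsilon_n=d(F_{n-1},T_nF_n)$ is summable. Then there is an orbit with $d(E_n,F_n)\le\sum_{j>n}\varepsilon_j$ for large $n$.*

*Proof.* For fixed $n$, consecutive terms of the sequence $j\mapsto T_{n+1}\cdots T_jF_j$ are at distance at most $\varepsilon_j$. Let $E_n$ be its limit. ∎

### Separating scales

A *hierarchy* $\mathcal T$ on $X$ is a family of subsets of size at least two, containing $X$, any two of which are nested or disjoint. The *children* of $A\in\mathcal T$ are the maximal members of $\mathcal T$ properly contained in $A$, together with the remaining singletons of $A$. Let $A^\sharp$ be the set of least elements of these children.

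Define a network $E^A$ on $A^\sharp$ as follows. Keep the edges of $E$ that join different children of $A$, and move each endpoint to the least element of its child.

Define a map $T_A$ on networks on $A^\sharp$ by giving each point the total mass of its child. Cables between two singleton children keep their resistance. All other cables get resistance zero.

The restrictions $f|_{A^\sharp}$, $A\in\mathcal T$, can be prescribed independently modulo constants. Hence, for connected networks $F_A,F'_A$ on $A^\sharp$,
$$d\Big(\sum_AF_A,\sum_AF'_A\Big)=\max_Ad(F_A,F'_A).\tag{8}$$

**Lemma 4 (splitting).** *Let $E$ be connected, and put*
$$\gamma=\max_{A\in\mathcal T\setminus\{X\}}E(1_A)\big(\kappa_A(E)^{-1}+\eta\big).$$
*If $\gamma$ is small enough in terms of $N$, then each of*
$$d\Big(E,\sum_AE^A\Big),\qquad d\Big(TE,\sum_AT_AE^A\Big),\qquad\max_A d\big((TE)^A,T_AE^A\big)$$
*is at most $C\sqrt\gamma$.*

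*Proof.* Suppose first that $\mathcal T=\{X,A\}$. Put $a=\min A$, $F=E^A$ and $P=E^X$. Then $P(1_a)=E(1_A)$, and
$$\kappa(F)\ge\kappa_A(E)-E(1_A)\ge\kappa_A(E)/2.$$
By the triangle inequality and (5),
$$\big|\sqrt{E(f)}-\sqrt{(F+P)(f)}\big|\le\sqrt{E(1_A)}\operatorname{osc}_Af\le C\sqrt{\gamma F(f)}.$$
This is the first estimate. For the second, we may therefore replace $E$ by $F+P$.

Write $W_{F+P}=W_1+W_2$. Here $W_1$ consists of the $F$-terms of all rows and the cables $\{i,j\}$ that meet $A$. For $j\notin A$, let $\Gamma_j=(\{j\}\times A)\cup(A\times\{j\})$. Let $\omega$ be the largest oscillation of $U$ on one of the sets $A\times A$ and $\Gamma_j$. Each of these sets is connected by the edges of $W_1$, and (5) gives
$$P(1_a)\,\omega^2\le C\gamma\,W_1(U).\tag{9}$$
Changing only the $a$-entry of a vector, by at most $\omega$, changes $\sqrt P$ by at most $\sqrt{P(1_a)}\,\omega$.

*Lower bound.* Given $U$ with diagonal $f$, define $U'$ on $X^\sharp\times X^\sharp$ by
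$$U'_{aa}=f_a,\qquad U'_{jk}=U_{jk},\qquad U'_{aj}=U'_{ja}=\frac{\sum_{i\in A}m_iU_{ij}}{\sum_{i\in A}m_i}\qquad(j,k\notin A).$$
Row $a$ of $U'$ is the weighted mean of the rows $U_i|_{X^\sharp}$, $i\in A$, except for a change of at most $\omega$ in its $a$-entry. Row $j$ is $U_j|_{X^\sharp}$, with the same exception. Convexity and (9) give
$$\sqrt{T_XP(f)}\le\sqrt{W_2(U)}+C\sqrt{\gamma W_1(U)}.$$
Also $T_AF(f)\le W_1(U)$. Hence $T_AF+T_XP\le(1+C\sqrt\gamma)\,T(F+P)$.

*Upper bound.* Let $V$ and $U'$ be the minimizers for $T_AF(f)$ and $T_XP(f)$. Let $U$ equal $V$ on $A\times A$, equal $U'$ on $(X\setminus A)^2$, and equal the constant $U'_{aj}=U'_{ja}$ on $\Gamma_j$. Then $W_1(U)=T_AF(f)$. Each row $U_i|_{X^\sharp}$ differs from the corresponding row of $U'$ only at $a$, and by at most $\omega$. By (9),
$$\sqrt{W_2(U)}\le\sqrt{T_XP(f)}+C\sqrt{\gamma\, T_AF(f)}.$$
This completes the second estimate.

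For a general hierarchy, split off a maximal member $A\ne X$ in this way, and apply induction to $F$ and $P$. Their values of $\gamma$ are at most $2\gamma$. This proves the first two estimates.

Finally, (6) gives $TE(1_A)\le CE(1_A)$. Each cut in the definition of $\kappa_A(E)$ contains an edge of conductance at least $\kappa_A(E)/N^2$. So (6) also gives
$$\kappa_A(TE)^{-1}\le C\big(\kappa_A(E)^{-1}+\eta\big).$$
We can thus apply the first estimate, which does not involve cables, to $TE$. Together with the second estimate and (8), it gives the third. ∎

## 3. Balanced orbits

**Lemma 5.**

*(a) Let $Q$ be the complete network with unit conductances on $k\geq2$ points of mass one. If all cables have resistance $\eta\ge0$, then*
$$T(Q/x)=\frac{Q}{(1+2/k)x+\eta}.$$

*(b) For a flag and $s<\ell$, we have $T^\circ_{A_s}Q_s=Q_s/\lambda_s$, where the points of $S$ have mass one.*

*Proof.* (a) This is the relation used in [AFK, H]. Replace each copy of $Q/x$ by the equivalent star with legs of resistance $x/k$. The centres form a complete network with edge resistance $2x/k+\eta$. Replacing this by a star as well leaves a single star with legs $(x+2x/k+\eta)/k$.

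(b) There are $k$ points of mass one and a point $*$ of mass $m$. For $k=1$ the claim is the series law. For $k\ge2$, by symmetry it suffices to consider the following two kinds of boundary data.

First let $f_*=0$ and $f_i=1$ otherwise, so that $Q_s(f)=k$. The minimizer has $U_{ij}=x$ for distinct $i,j\ne*$, and $U_{i*}=y$. Its energy divided by $k$ is
$$(1-y)^2+(k-1)\big[\tau(1-x)^2+(x-y)^2\big]+my^2 .$$
The minimum of this expression is $\big(\frac1m+\frac{1+\tau}{1+k\tau}\big)^{-1}=1/\lambda_s$.

Next let $f_*=0$ and $\sum f_i=0$. With $\alpha=1+k\tau$, we have $Q_s(f)=\alpha|f|^2$. Take $U_{ij}=x(f_i+f_j)$ and $U_{i*}=yf_i$. The Euler–Lagrange equations at $\{i,j\}$ and $\{i,*\}$ hold if
$$(2+(k+2)\tau)x=y+\tau,\qquad(k+m\alpha)y=1+(k-2)x.$$
The solution has
$$x=\frac{1+m\tau}{(k+2)(1+m\tau)+2m}.$$
The current entering at $(i,i)$ is $\alpha(1-2x)f_i$. So the energy is $(1-2x)Q_s(f)$, and $1-2x=1/\lambda_s$ by (3). ∎

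**Lemma 6 (strict monotonicity).** *For any masses, let $E\le F$ be distinct connected networks. Then $(T^\circ)^NE(f)<(T^\circ)^NF(f)$ for every nonconstant $f$.*

*Proof.* Put $Y(E,F)=\{\Delta_Ef:E(f)=F(f)\}$. Since $F-E$ is positive semidefinite, this is a linear space of zero-sum vectors. It contains all zero-sum vectors exactly when $E=F$.

Let $Y=Y(E,F)$ and $Y'=Y(T^\circ E,T^\circ F)$. It suffices to show that $Y'\subset Y$, and that $Y'=Y\ne0$ forces $E=F$. The dimension then drops at each iteration until it is zero.

Write $\Delta=\Delta_E$ and $M=\operatorname{diag}(m_i)$. Take $\varphi=\Delta_{T^\circ E}f\in Y'$, and let $U$ be the symmetric minimizer for $T^\circ F(f)$. Then $U$ also minimizes for $T^\circ E(f)$, and $E(U_i)=F(U_i)$ for all $i$. So the rows of $J=MU\Delta$ lie in $Y$. The Euler–Lagrange equations read
$$J+J^{\mathsf T}=MU\Delta+\Delta UM=2\operatorname{diag}\varphi.\tag{10}$$
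Since $J1=0$, the rows of $J$ sum to $2\varphi$. Hence $Y'\subset Y$.

Suppose now that $Y'=Y\ne0$, and put $\mathcal A=Y^\perp$. For each $\varphi\in Y$, the corresponding $U$ satisfies $U\Delta y=0$ for all $y\in\mathcal A$. We use (10) three times.

First, pairing (10) with $y,y'\in\mathcal A$ gives $\sum_i\varphi_iy_iy'_i=0$. So $\mathcal A$ is an algebra under pointwise multiplication, and it contains the constants. It therefore consists of the functions constant on the blocks of some partition of $X$.

Second, let $B$ be a block and put $z=M^{-1}\Delta1_B$. Then $UMz=0$. Pairing (10) with $z$ on both sides gives $\sum_i\varphi_iz_i^2=0$, so $z^2\in\mathcal A$. Since $z\ge0$ on $B$ and $z\le0$ off $B$, it follows that $z\in\mathcal A$.

Third, we now have $U\Delta z=UMz=0$, so applying (10) to $z$ gives $\varphi_iz_i=0$ for all $i$. Choose $\varphi\ne0$ and a block $B$ meeting its support. Since $z$ is constant on $B$, it vanishes there. Thus $E(1_B)=\sum_{i\in B}m_iz_i=0$, and so $B=X$. Then $Y$ contains all zero-sum vectors, and $E=F$. ∎

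**Lemma 7.** *If $Q$ is connected and $T^\circ Q=Q/\lambda$, then every balanced orbit of $T^\circ$ has the form $E_n=t\lambda^nQ$ with $t>0$.*

*Proof.* Put $F_n=\lambda^{-n}E_n$, and let $s_nQ\le F_n\le t_nQ$ with optimal constants. Since $F_{n-1}=\lambda T^\circ F_n$, the sequence $s_n$ is nonincreasing and $t_n$ is nondecreasing. Their ratio is bounded, so they have limits $0<s\le t<\infty$.

Let $F$ be a subsequential limit of $F_n$. Both $F$ and $(\lambda T^\circ)^NF$ have optimal constants $s,t$. By Lemma 6, this forces $F=tQ$. Hence $s=t$, and $F_n=tQ$ for all $n$. ∎

**Lemma 8.** *Let $A\subset S$ have $k\ge2$ points of mass one, and let $T_n$ use the cables $\rho_n^{ij}$. Put $\lambda=1+2/k$, and let $Q$ be the complete unit network on $A$. Balanced orbits exist if and only if $\sum\lambda^n\eta_n<\infty$. In that case they are:*

- *for each $t\in(0,\infty)$, one orbit $O^t$ with $O_n^t\sim t\lambda^nQ$;*
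- *in the stretched case only, one further orbit $O^\infty$, with $O^t_n\uparrow O_n^\infty$ as $t\uparrow\infty$.*

*Proof.* For any orbit, let $Q/z_n\le E_n\le Q/y_n$ with optimal constants. Lemma 5(a) and (1) give
$$y_{n-1}\ge\lambda y_n+\eta_n/H,\qquad z_{n-1}\le\lambda z_n+\eta_n .$$
The first inequality forces $\sum\lambda^n\eta_n<\infty$. Assume this from now on, and put $x_n=\sum_{j>n}\lambda^{j-n-1}\eta_j$. Iteration gives
$$y_n\ge x_n/H,\qquad z_n\le x_n+\lambda^{-n}\liminf_j\lambda^jz_j.\tag{11}$$

*Existence.* By (7) and Lemma 3, there is an orbit $O_n^t\sim t\lambda^nQ$. By comparison, it is unique and increasing in $t$. In the stretched case, (11) gives
$$\frac{Q}{x_n+\lambda^{-n}/t}\le O_n^t\le \frac{HQ}{x_n}.$$
So the limit $O^\infty$ exists and is an orbit satisfying
$$Q/x_n\le E_n\le HQ/x_n.\tag{12}$$

*Completeness of the list.* Let $(E_n)$ be a balanced orbit. The sequence $\lambda^ny_n$ decreases to a limit.

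If this limit is positive, then $\|E_n\|=O(\lambda^n)$. By (7) and Lemma 3, $(E_n)$ is asymptotic to a balanced orbit of $T^\circ$. Lemma 7 then gives $E=O^t$ for some finite $t$.

If the limit is zero, then $\lambda^nz_n\to0$ as well. By (11), we are in the stretched case and (12) holds. It remains to show that only one orbit satisfies (12).

Let $E,E'$ be two such orbits, and let $t_n\in[1,H]$ be least with $E'_n\le t_nE_n$. Let $U$ be the minimizer for $E_{n-1}(f)=T_nE_n(f)$, and let $b$ be its cable energy. The cable currents $I_{ij}=(U_{ij}-U_{ji})/\rho^{ij}_n$ satisfy $\sum_jI_{ij}=\varphi_i$, where $\varphi=\Delta_{E_{n-1}}f$. The nonzero eigenvalues of $\Delta_Q$ equal $k$, so
$$b\ge\frac{\eta_n}H\sum_{i<j}I_{ij}^2\ge\frac{\eta_n}{Hk}|\varphi|^2\ge\frac{\eta_n}{Hx_{n-1}}E_{n-1}(f).$$
Testing with $U$ gives $E'_{n-1}(f)\le t_nE_{n-1}(f)-(t_n-1)b$. Therefore
$$t_{n-1}-1\le\Big(1-\frac{\eta_n}{Hx_{n-1}}\Big)(t_n-1).$$
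Now $\prod_{j\le n}(1-\eta_j/x_{j-1})=\lambda^nx_n/x_0\to0$, so $\sum\eta_n/x_{n-1}=\infty$. As $t_n$ is bounded, it follows that $t_n=1$ for all $n$. Exchanging the two orbits gives $E=E'$. ∎

## 4. Classification of regular orbits

Now let $X=S$ with unit masses, and let $T_n$ use the cables $\rho_n^{ij}$. An orbit is *regular* if $\kappa(E_n)\to\infty$.

Take an admissible flag, numbers $t_0,\dots,t_{\ell-1}\in(0,\infty)$, and $t_\ell\in(0,\infty]$. In the unstretched case we require $t_\ell<\infty$. Using the orbits of Lemma 8 on $A_\ell$, define
$$F_n=\sum_{s=0}^\ell F_{s,n},\qquad F_{s,n}=t_s\lambda_s^nQ_s\ \ (s<\ell),\qquad F_{\ell,n}=O_n^{t_\ell}.\tag{13}$$

**Theorem 9.** *For each such $(\mathbf A,t)$ there is a unique orbit with $E_n\sim F_n$. These orbits are distinct, and they are exactly the regular orbits. In the stretched case, as $t_\ell\uparrow\infty$, each $E_n$ increases to the corresponding term of the orbit with $t_\ell=\infty$.*

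We first find the flag of a given orbit $(E_n)$. For $i\in S$, and $B\subsetneq S$ with $|B|\ge2$, put
$$\delta_n(i)=E_n(1_{\{i\}}),\qquad g_n(B)=\frac{E_n(1_B)}{\kappa_B(E_n)},\qquad\gamma_n(B)=g_n(B)+\eta_nE_n(1_B).$$
Call $B$ a *cluster* if $g_n(B)\to0$ exponentially fast.

**Lemma 10.** *There are $\epsilon>0$ and $\theta<1$, depending only on $N$ and $H$, such that $g_{n-1}(B)\le\epsilon$ implies*
$$\gamma_n(B)\le5HN\,g_{n-1}(B),\qquad\frac{E_n(1_B)}{\delta_n(i)}\le\theta\,\frac{E_{n-1}(1_B)}{\delta_{n-1}(i)}\quad(i\in B).$$

*Proof.* Write $g=g_{n-1}(B)$, $\kappa=\kappa_B(E_{n-1})$ and $b=|B|$, and take $i\in B$. Testing with the indicator of row $i$ gives $\eta_n\delta_{n-1}(i)\le HN$. (This is trivial in the unstretched case, where we take $H=1$.) Hence $\eta_n\kappa\le HN$.

For an edge of $E_n$ leaving $B$, with conductance $c>0$, put $c'=(2/c+\eta_n)^{-1}$. By (6), the sum of these numbers $c'$ is at most $g\kappa$. So $\eta_nc'\le HNg\le1/2$ if $\epsilon$ is small, which implies $c\le4c'$. Thus $E_n(1_B)\le4g\kappa$. Also $\kappa_B(E_n)\ge4\kappa/N$ by (6). These bounds prove the first assertion.

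Next, test with $U_{ii}=1$, with $U_{ij}=U_{ji}=1/b$ for $j\in B\setminus\{i\}$, and with all other entries zero. Row $i$ has energy at most $(1-1/b)^2\delta_n(i)+E_n(1_B)$. Each of the other $b-1$ nonzero rows has energy $\delta_n(i)/b^2$. Since $\kappa_B(E_n)\le\delta_n(i)$, we get
$$\delta_{n-1}(i)\le\Big(\frac{b-1}b+\gamma_n(B)\Big)\delta_n(i).$$
On the other hand, apply Lemma 4 to the hierarchy $\{S,B\}$, and then (6) to the network in which $B$ is a point of mass $b$. This gives
$$E_{n-1}(1_B)\ge e^{-C\sqrt{\gamma_n(B)}}\,\frac b{b+1}\,E_n(1_B).$$
Since $(b-1)(b+1)/b^2\le1-N^{-2}$, the second assertion holds for small $\epsilon$. ∎

In particular, $\gamma_n(B)$ decays exponentially for every cluster $B$. So Lemma 4 applies, with exponentially small errors, to any hierarchy consisting of $S$ and clusters.

**Lemma 11.** *Each $i\in S$ lies in a set $A$, equal either to $S$ or to a cluster, such that $\delta_n(i)=O(\kappa_A(E_n))$.*

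*Proof.* Put $L=1+1/\epsilon$. For $i\in B\subsetneq S$, let
$$\psi_n(B)=L^{|B|-1}\frac{E_n(1_B)}{\delta_n(i)}.$$
Note that $\psi_n(\{i\})=1$. If $\psi_n(B)\ge1$ for all $n$ and $B$, take $A=S$.

Otherwise, choose $A$ minimal under inclusion among the sets with $\psi_n(A)<1$ for some $n$. Consider any such $n$, and put $h=L^{1-|A|}\delta_n(i)$. Then $E_n(1_A)=\psi_n(A)h<h$.

By minimality, $E_n(1_B)\ge Lh$ whenever $i\in B\subsetneq A$. If $B\subset A$ is nonempty and omits $i$, then
$$E_n(1_B)\ge E_n(1_{A\setminus B})-E_n(1_A)\ge(L-1)h.$$
Hence $\kappa_A(E_n)\ge(L-1)h$ and $g_n(A)\le\epsilon\,\psi_n(A)$. Lemma 10 now gives $\psi_{n+1}(A)\le\theta\psi_n(A)$.

By induction, these estimates hold at all later levels. So $A$ is a cluster with the required property. ∎

**Lemma 12.** *The clusters of a regular orbit, together with $S$, form a flag.*

*Proof.* Let $B,B'$ be clusters, neither containing the other.

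If they intersect, then $B\cap B'$ is a nonempty proper subset of both. Hence
$$E_n(1_{B\cap B'})\le E_n(1_B)+E_n(1_{B'})\le\big(g_n(B)+g_n(B')\big)E_n(1_{B\cap B'}),$$
which is impossible for large $n$.

Suppose they are disjoint. Use the hierarchy $\{S,B,B'\}$, and put $P_n=E_n^S$, $a=\min B$ and $a'=\min B'$. Let $r_n$ be the effective resistance between $a$ and $a'$ in $P_n$. Every matrix $U$ allowed in the definition of $T_{S,n}P_n$ has $U_{aa'}=U_{a'a}$. Therefore
$$|U_{aa}-U_{a'a'}|^2\le r_n\Big(\sqrt{P_n(U_a)}+\sqrt{P_n(U_{a'})}\Big)^2\le r_n\Big(\frac1{|B|}+\frac1{|B'|}\Big)W_{P_n}(U).$$
Since $|B|,|B'|\ge2$, the resistance between $a$ and $a'$ in $T_{S,n}P_n$ is at most $r_n$. By Lemma 4, $r_{n-1}\le e^{\varepsilon_n}r_n$ for large $n$, with $\sum\varepsilon_n<\infty$. So $r_n$ stays bounded away from zero.

But every cut of $P_n$ is a cut of $E_n$, so $r_n\le N^2/\kappa(E_n)\to0$. This is a contradiction. ∎

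*Proof of Theorem 9.*

**Every regular orbit is on the list.** Let $\mathbf A$ be the flag of Lemma 12, and put $A_{\ell+1}=\emptyset$. By Lemma 4, $E_n\sim\sum_sE_n^{A_s}$, and the distances $d(E_{n-1}^{A_s},T_{A_s,n}E_n^{A_s})$ are exponentially small.

Let $i\in A_s\setminus A_{s+1}$. The set given by Lemma 11 contains $A_s$, so $\delta_n(i)=O(\kappa_{A_s}(E_n))$. Every edge of $E_n^{A_s}$ has such a point $i$ as an endpoint. Also $\kappa(E_n^{A_s})\ge\kappa_{A_s}(E_n)/2$ for large $n$. Thus each sequence $E_n^{A_s}$ is balanced.

For $s<\ell$, it follows that
$$\eta_n\|E_n^{A_s}\|=O\big(\eta_n\kappa(E_n^{A_s})\big)=O\big(\eta_nE_n(1_{A_{s+1}})\big)=O\big(\gamma_n(A_{s+1})\big).$$
By (7), we may remove the cables from $T_{A_s,n}$ at a summable cost. Lemmas 3, 5(b) and 7 then give $E_n^{A_s}\sim t_s\lambda_s^nQ_s$ for some $t_s\in(0,\infty)$.

For $s=\ell$, Lemmas 3 and 8 show that $\mathbf A$ is admissible and that $E_n^{A_\ell}\sim O_n^{t_\ell}$ for some $t_\ell$. Hence $E_n\sim F_n$.

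**Every datum occurs.** Given $(\mathbf A,t)$, the networks (13) satisfy $F_n^{A_s}=F_{s,n}$. By (4) and admissibility, there is $c>0$ such that, for $1\le s\le\ell$,
$$F_n(1_{A_s})=O(\lambda_{s-1}^n),\qquad\kappa_{A_s}(F_n)\ge c\lambda_s^n,\qquad\eta_n=O(\lambda_\ell^{-n}).$$
So the quantity $\gamma$ of Lemma 4 is exponentially small. By (7) and Lemma 5(b),
$$d(F_{s,n-1},T_{A_s,n}F_{s,n})=O(\eta_n\lambda_s^n)\qquad(s<\ell).$$
For $s=\ell$ this distance is zero. Thus $d(F_{n-1},T_nF_n)$ is summable, and Lemma 3 gives an orbit $E_n\sim F_n$. It is unique by comparison. It is regular, because
$$\kappa(E_n)\ge c'\lambda_0^n\quad\text{for some }c'>0.\tag{14}$$

**The limit $t_\ell\to\infty$.** Fix the other parameters, and write $E^t$ for the orbit with $t_\ell=t$. Since $O^t\ge O^1$ for $t\ge1$, the preceding error estimates are uniform in $t\in[1,\infty]$. So for $j\ge n$,
$$d(E_n^t,E_n^\infty)\le d(E_j^t,E_j^\infty)\le d(O_j^t,O_j^\infty)+o(1),$$
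where $o(1)\to0$ as $j\to\infty$, uniformly in $t$. Let $t\to\infty$ and then $j\to\infty$. This gives convergence, and comparison gives monotonicity.

**The orbits are distinct.** For $i\in A_s\setminus A_{s+1}$, the quantity $\delta_n(i)$ is comparable to $\|F_{s,n}\|$. By (4), $\|F_{s,n}\|=o(\|F_{s+1,n}\|)$. So the orbit determines the flag. By (8), it then determines $t$. ∎

## 5. From orbits to resistance forms

The construction in this section follows [K] and [AFK].

**Proposition 13.** *For a homogeneous form, let $E_n$ be the trace of $\mathcal E^{(n)}$ on $V_0$. This defines a bijection from homogeneous forms onto regular orbits. Its inverse is*
$$\mathcal E(u)=\lim_{n\to\infty}\Big(\sum_{|w|=n}E_n(u_w)+\sum_{j\le n}\mathcal D_j(u)\Big),\qquad u\in C(K),\tag{15}$$
*and the sequence in (15) is nondecreasing.*

*Proof.*

**The form determines the $\mathcal E^{(n)}$.** The domain of $\mathcal E^{(1)}$ is $\{u\circ G_i:\mathcal E(u)<\infty\}$, for any $i$. Let $v$ in this domain vanish on $V_0\setminus\{p_i\}$, and let $\tilde v$ be $v\circ G_i^{-1}$ extended by zero. Polarizing (2) gives
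$$\mathcal E^{(1)}(u\circ G_i,v)=\mathcal E(u,\tilde v).$$
As $i$ varies, such functions $v$ span the domain. So $\mathcal E$ determines $\mathcal E^{(1)}$, and inductively every $\mathcal E^{(n)}$.

**The traces form a regular orbit.** Minimize (2), first with the values $U_{ij}=u(G_ip_j)$ fixed and then over $U$. This gives $E_{n-1}=T_nE_n$.

Choose $B$ with $E_n(1_B)=\kappa(E_n)$, and put $U_{ij}=|1_B(i)-1_B(j)|$. This matrix is symmetric with zero diagonal, and each row has $E_n$-energy $\kappa(E_n)$. In one $(n-1)$-cell $K_w$, prescribe the corner values $U_i$ on $K_{wi}$ and extend with minimal energy. Extend by zero outside $K_w$.

The resulting function has energy $N\kappa(E_n)$ and takes both values $0$ and $1$ on $K_w$. So the resistance diameter of $K_w$ is at least $1/(N\kappa(E_n))$. These diameters tend to zero uniformly, because the resistance metric is continuous on the compact set $K\times K$. Hence $\kappa(E_n)\to\infty$.

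**The orbit determines the form.** Let $Z_n$ consist of $V_n$ and the points dividing each cable of level at most $n$ into $2^n$ equal parts. By iterating (2), the trace of $\mathcal E$ on $Z_n$ depends only on $E_n$ and the cable resistances. The sets $Z_n$ increase and have dense union.

For continuous $u$, the energy $\mathcal E(u)$ is the supremum of these trace energies. Indeed, each of them is at most $\mathcal E(u)$. If they are bounded, the minimal-energy extensions of $u|_{Z_n}$ form a Cauchy sequence by Pythagoras' theorem. Its limit is continuous and agrees with $u$ on $\bigcup Z_n$, so it equals $u$.

**Every regular orbit occurs.** Define $\mathcal E$ by (15). The sequence is nondecreasing because $E_{n-1}=T_nE_n$, and because $D_e(u)$ is at least the squared difference of $u$ at the ends of $e$. So $\mathcal E$ is a Markovian quadratic form, and it is lower semicontinuous under uniform convergence.

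By Theorem 9, the bound (14) holds and $\eta_n=O(\lambda_0^{-n})$. Suppose $\mathcal E(u)\le1$. Then the oscillation of $u$ is $O(\lambda_0^{-n/2})$ on the corners of each $n$-cell and on each cable of level $n$. Summing over levels gives
$$\operatorname{osc}_{K_w}u=O\big(\lambda_0^{-|w|/2}\big),$$
uniformly in $u$ and $w$. On each fixed cable, $u$ also satisfies a uniform Hölder estimate. Hence $\{u:\mathcal E(u)\le1\}$ is equicontinuous, with uniformly bounded oscillation.

It follows that $\mathcal E$ vanishes only on constants, that $R$ is finite, and that $R(x,y)\to0$ as $|x-y|\to0$. An $\mathcal E$-Cauchy sequence normalized at $p_1$ converges uniformly. By lower semicontinuity it also converges in energy.

To separate points, prescribe values on $V_n$ and matching $H^1$ functions on the cables of level at most $n$. Extend level by level using the minimizers defining the maps $T_j$, and linearly on the new cables. The sequence in (15) is then constant from level $n$ on. The oscillation estimate above shows that the function extends continuously to $K$. It is constant on every $n$-cell whose corner values agree. As $n$ varies, these functions separate points.

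So $\mathcal E$ is a resistance form. Its metric is continuous on the compact space $K$, and therefore induces the Euclidean topology. Applying the same construction to the shifted orbits gives forms $\mathcal E^{(n)}$ satisfying (2). The extension just described shows that their traces on $V_0$ are the networks $E_n$. ∎

*Proof of Theorem 1.* By Proposition 13 and Theorem 9, homogeneous forms correspond bijectively to the data $(\mathbf A,t)$.

Suppose all $t_s$ are finite. Then $E_n\sim\sum_st_s\lambda_s^nQ_s$, so
$$\sum_{|w|=n}E_n(u_w)=(1+o(1))\sum_st_s\,q_{s,n}(u).$$
By (15), the domain is $\mathcal F_{\mathbf A}$, which does not depend on $t$. For $u\in\mathcal F_{\mathbf A}$, the sum $\sum_st_sq_{s,n}(u)$ converges to $\mathcal E(u)-\mathcal D(u)$.

This holds for every $t\in(0,\infty)^{\ell+1}$. Varying one coordinate shows that each $q_{s,n}(u)$ converges. This proves (a), and gives the forms in (b) with $a=t$.

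Now let $t_\ell=\infty$. By the monotone convergence in Theorem 9, we may interchange the suprema over $n$ and over finite $t_\ell$ in (15). The form is therefore
$$\sup_{t>0}\Big(\mathcal D+\sum_{s<\ell}t_s\mathcal E_s+t\,\mathcal E_\ell\Big),$$
with value $\infty$ off $\mathcal F_{\mathbf A}$. This is the form in (b) with $a_s=t_s$ for $s<\ell$ and $a_\ell=0$, on the stated domain. Parts (b) and (c) follow. ∎

*Proof of Corollary 2.* With equal cable resistances, the maps $T_n$ commute with permutations of $S$. The flag of an orbit consists of $S$ and its clusters. The parameters $t_s$ are read from the networks $E_n^{A_s}$. Viewed as networks on the children of $A_s$, these do not depend on the choice of representatives.

So a permutation $\sigma$ carries the form with data $(\mathbf A,a)$ to the form with data $(\sigma\mathbf A,a)$. Theorem 1(c) gives the first assertion.

For the trivial flag, the whole orbit is invariant under all permutations, and hence so is every $\mathcal E^{(n)}$. No other flag is fully invariant. Finally, admissibility becomes weaker as $|A_\ell|$ increases. The largest possible value of $|A_\ell|$ is $N$, and for a nontrivial flag it is $N-1$. This gives the two criteria. ∎
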